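\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\cpc}{Cap}
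\DeclareMathOperator{\Var}{Var}

\title{A Schrijver--Gurvits inequality for integer flows from polytope projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schrijver and Gurvits showed that the permanent of a nonnegative matrix is at least the estimate obtained by treating its row and column constraints as independent. Their inequality has been extended, by way of real stable polynomials, to flows with values in $\{0,1\}$. We prove it for integer flows in an arbitrary directed graph with arbitrary log-concave edge weights. This covers contingency tables and the Kostant partition function, for which it improves the known capacity bounds, by a factor of $n^{n+o(n)}$ already for dense $n\times n$ magic squares. The proof follows a projection of the integer point transform of a flow polytope as the edges of the graph are cut one at a time.
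\end{abstract}

\maketitle

\section{Introduction}

An old way to guess the number of solutions to a system of equations is to pretend that the equations are independent events. Occasionally the guess is a lower bound. Schrijver proved this for Eulerian orientations \cite{Sch83} and for perfect matchings of regular bipartite graphs \cite{Sch98}. Gurvits \cite{Gur11} extended the second result to all nonnegative matrices $A$: for every doubly stochastic matrix $(z_{ij})$,
\begin{equation}\label{eq:gurvits}
\operatorname{per}A\ \geq\ \prod_{i,j}\Big(\frac{A_{ij}}{z_{ij}}\Big)^{z_{ij}}(1-z_{ij})^{1-z_{ij}}.
\end{equation}
The maximum of the right side is the Bethe permanent \cite{Von13}.

\medskip

These are statements about flows with values in $\{0,1\}$. The work of Anari and Oveis Gharan \cite{AO17} and of Straszak and Vishnoi \cite{SV19} derives them from \textit{real stability}, and applies to all such flows. Real stability is lost for contingency tables and for the Kostant partition function, where an edge contributes the factor $1+x+x^2+\cdots$. For tables the independence guess is due to Good \cite{Goo76}, and it is known to be asymptotically accurate for dense uniform margins \cite{CM10}. The general lower bounds are much weaker. They begin with Barvinok \cite{Bar09}, and the strongest are due to Br\"and\'en, Leake and Pak \cite{BLP23}, Leake and Morales \cite{LM26}, and Leake and Mohammadi Yekta \cite{LMY26a, LMY26b}. These start from a maximum entropy upper bound and give up, for each equation, a factor that is linear in the size of the flow. For $n\times n$ tables with all margins equal to $\lambda n$, the bound of \cite{BLP23} is too small by a factor of $n^{n+o(n)}$. We formulate the problem left between these two lines of work as follows.

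\begin{question}\label{q:main}
{\it Does the inequality of Schrijver and Gurvits extend, with no loss, to contingency tables and to integer flows in general?}
\end{question}

We show that it does. Let $G$ be a loopless directed multigraph on $[n+1]$ with edge set $E$. Call $n+1$ the \textbf{root}, write $E_v$ for the set of edges incident to $v$, and put $S_G=E_{n+1}$. For $f\in\RR^E$, let $(\partial f)_v$ be the flow out of $v$ minus the flow into $v$. Give each edge $e$ a log-concave weight $w_e\colon\ZZ\to\RR_{\geq0}$ whose support is a nonempty finite interval $I_e$. The \textbf{weighted Kostant partition function} is
\[
K_G(\ba)=\sum_{f\in\ZZ^E:\ \partial f=\ba}\ \prod_{e\in E}w_e(f_e).
\]
Fix $\ba\in\ZZ^{n+1}$ with coordinate sum zero. What can be seen from a single edge or a single vertex is recorded by the Laurent polynomials
\[
W_e(x)=\sum_{t\in I_e}w_e(t)x^t,\qquad
P_v(\bx)=\sum_{f\in\ZZ^{E_v}:\ (\partial f)_v=a_v}\ \prod_{e\in E_v}w_e(f_e)x_e^{f_e}.
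\]
The \textbf{capacity} of a Laurent polynomial $p$ with nonnegative coefficients is
\[
\cpc_{\bz}(p)=\inf_{\bx>0}\frac{p(\bx)}{\bx^{\bz}},
\]
where we use only those coordinates of $\bz$ that correspond to variables of $p$.

\begin{maintheorem}
For every $\bz\in\RR^E$ with $z_e\in\operatorname{conv}I_e$ for all $e$,
\[
K_G(\ba)\ \geq\ \frac{\prod_{v\in[n]}\cpc_{\bz}(P_v)}{\prod_{e\in E\setminus S_G}\cpc_{z_e}(W_e)}.
\]
\end{maintheorem}

Theorem \ref{thm:main} contains \eqref{eq:gurvits} and both theorems of Schrijver. It says in particular that for independent symmetric log-concave edge variables, the conservation laws at the vertices are positively correlated (Corollary \ref{cor:correlation}). For the Kostant partition function of any acyclic graph, it replaces the linear loss at a vertex by a standard deviation (Theorem \ref{thm:kostant}). It also shows that the number of $m\times n$ tables with uniform margins is always at least Good's estimate divided by $\sqrt{\min(m,n)}$ (Corollary \ref{cor:good}).

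\medskip

Our setup resembles that of M\'esz\'aros and Setiabrata \cite{MS19}. They project the integer point transform of a flow polytope to the edges at the sink, identify the fibers as flow polytopes, and use a reflection to obtain quadratic inequalities for the coefficients. We use the same projection, and regard cutting an edge as rerouting it through the root. To control one cut we need similar quadratic inequalities with a sharper constant. We get this from a second projection and the doubling argument of Csikv\'ari and Imolay \cite{CI20}, which Leake and Mohammadi Yekta \cite{LMY26b} extended to prove log-concavity along lines. The plan of estimating capacity one edge at a time is that of \cite{AO17, SV19}.

\bigskip

\noindent{\bf Roadmap of the paper.} Section \ref{sec:back} recalls what we need about capacity and flow polytopes. Section \ref{sec:cuts} describes the effect of a cut on the projected integer point transform. Section \ref{sec:fibers} studies the fibers of the second projection. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:kostant} applies it to unweighted counts. Section \ref{sec:general} discusses the hypotheses and what remains open.

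\section{Background}\label{sec:back}

\subsection{Log-concavity and capacity}
A function $w\colon\ZZ\to\RR_{\geq0}$ is \textbf{log-concave} if its support is an interval and $w(t)^2\geq w(t-1)w(t+1)$ for all $t$. Products, reflections and convolutions of log-concave functions are log-concave. For a finitely supported $F\colon\ZZ\to\RR_{\geq0}$ we abbreviate $\cpc_z\big(\sum_tF(t)x^t\big)$ to $\cpc_z(F)$.

Capacity is monotone in the coefficients, and it is multiplicative over polynomials in disjoint sets of variables. Clearly $\cpc_{\bz}(p)\leq p(\mathbf 1)$. We also use the following standard facts.

\begin{lemma}\label{lem:cap}
Let $p=\sum_\alpha c_\alpha\bx^\alpha$ be a nonzero Laurent polynomial with nonnegative coefficients.
\begin{enumerate}
\item If $\bz$ lies in the Newton polytope of $p$, then $\cpc_{\bz}(p)>0$. If $\bz$ is a vertex of it, then $\cpc_{\bz}(p)=c_{\bz}$.
\item If $\bz=\sum_\alpha c_\alpha\alpha/p(\mathbf 1)$, then $\cpc_{\bz}(p)=p(\mathbf 1)$.
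\end{enumerate}
\end{lemma}

The lower bounds here are instances of the weighted arithmetic-geometric mean inequality. At a vertex, the matching upper bound follows by sending $\log\bx$ to infinity in a direction that exposes the vertex.

\subsection{Flow polytopes}
The points $f\in\RR^E$ with $\partial f=\ba$ and $f_e\in\operatorname{conv}I_e$ form a \textbf{flow polytope}, and $K_G(\ba)$ is a weighted count of its integer points. Let $\varphi\colon\RR^E\to\RR^{S_G}$ be the coordinate projection. The \textbf{projected integer point transform} is
\[
\sigma_G(\bx)=\sum_{f\in\ZZ^E:\ \partial f=\ba}\Big(\prod_{e\in E}w_e(f_e)\Big)\bx^{\varphi(f)}.
\]
Thus $\sigma_G(\mathbf 1)=K_G(\ba)$. We write $\bu_i$ for the $i$th standard basis vector of $\ZZ^{n+1}$.

The main theorem of \cite{MS19} concerns unweighted nonnegative flows on an acyclic graph whose only sink is the root, with $a_1,\dots,a_n\geq0$. It states that the normalization of $\sigma_G$ is Lorentzian in the sense of \cite{BH20}. The Hessians in question have entries of the form $K(\bc-\bu_i-\bu_j)$, where $K$ is a Kostant partition function, and each has at most one positive eigenvalue. A symmetric nonnegative matrix $H$ with this property satisfies
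\begin{equation}\label{eq:two}
H_{kk}H_{ij}\leq 2H_{ik}H_{jk}.
\end{equation}
We will not use \eqref{eq:two}, since we need to remove the factor $2$. This is done in Theorem \ref{thm:rhombus}.

\section{Projections of flow polytopes under cuts}\label{sec:cuts}

In this section we express $\sigma_G$, before and after a cut, through a single matrix of Kostant partition functions.

\medskip

\noindent\textbf{Notational conventions for Sections \ref{sec:cuts}, \ref{sec:fibers} and \ref{sec:main}.} Graphs are loopless and may have parallel edges and directed cycles. The root may have incoming edges, outgoing edges, or no edges. Every edge carries a log-concave weight with nonempty finite support.

\begin{definition}
Let $e=(u,v)$ be an edge not in $S_G$. The graph $G^e$ obtained by \textbf{cutting} $e$ has, in place of $e$, two edges $e'=(u,n+1)$ and $e''=(n+1,v)$. Both have weight $w_e$. The netflow $\ba$ is unchanged, and given $\bz\in\RR^E$ we set $z_{e'}=z_{e''}=z_e$.
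\end{definition}

Fix $\bx\in\RR_{>0}^{S_G}$. Let $H$ be the graph $G-e$, with the weight of each $d\in S_G$ replaced by the log-concave weight $t\mapsto w_d(t)x_d^t$. The \textbf{cut matrix} of $e$ at $\bx$ is
\begin{equation}\label{eq:M}
M(s,t)=K_H(\ba+s\alpha+t\beta),\qquad \alpha=\bu_{n+1}-\bu_u,\quad \beta=\bu_v-\bu_{n+1}.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $y$ and $y'$ be the variables of $e'$ and $e''$. Then
\[
\sigma_{G^e}(\bx,y,y')=\sum_{s,t\in I_e}w_e(s)w_e(t)M(s,t)\,y^s(y')^t
\qquad\text{and}\qquad
\sigma_G(\bx)=\sum_{t\in I_e}w_e(t)M(t,t).
\]
\end{lemma}

\begin{proof}
A flow on $G^e$ with netflow $\ba$ and values $s,t$ on $e',e''$ is the same as a flow on $H$ with netflow $\ba+s\alpha+t\beta$. A flow on $G$ with netflow $\ba$ and value $t$ on $e$ is the same as a flow on $H$ with netflow $\ba-t(\bu_u-\bu_v)=\ba+t\alpha+t\beta$.
\end{proof}

\begin{lemma}\label{lem:star}
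Let $G^*$ be obtained by cutting every edge of $E\setminus S_G$. Then
\[
\cpc_{\bz}(\sigma_{G^*})=\prod_{v\in[n]}\cpc_{\bz}(P_v).
\]
\end{lemma}

\begin{proof}
Every edge of $G^*$ joins the root to exactly one $v\in[n]$. The edges at $v$ are copies of those in $E_v$, with the same weights and the same directions relative to $v$. The equation at the root follows from the others. So $\sigma_{G^*}$ is the product of the $P_v$, written in disjoint sets of variables.
\end{proof}

\begin{example}\label{ex:K4}
Let $G$ be the complete graph on $[4]$ with edges directed upward. Let $\ba=\mathbf 0$, and let every $w_e$ be the indicator function of $\{-1,0,1\}$. The cut matrix of $e=(1,2)$ at $\bx=\mathbf 1$, with rows and columns indexed by $-1,0,1$, is
\[
M=\begin{bmatrix}4&5&3\\5&7&5\\3&5&4\end{bmatrix}.
\]
Its trace is $K_G(\mathbf 0)=15$, and the sum of its entries is $K_{G^e}(\mathbf 0)=41$. Each $P_v$ has $7$ terms, so $K_{G^*}(\mathbf 0)=7^3$.
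\end{example}

\section{The fibers of the sum map}\label{sec:fibers}

The goal of this section is the following inequality.

\begin{theorem}\label{thm:rhombus}
For distinct $i,j,k\in[n+1]$ and any $\bc\in\ZZ^{n+1}$,
\[
K_G(\bc-2\bu_k)\,K_G(\bc-\bu_i-\bu_j)\ \leq\ K_G(\bc-\bu_i-\bu_k)\,K_G(\bc-\bu_j-\bu_k).
\]
\end{theorem}

Each side counts pairs of flows $(f,g)$, and we compare the two counts on each fiber of the projection $(f,g)\mapsto f+g$. Put
\[
\bp=\bc-\bu_i-\bu_j,\qquad \bq=\bc-\bu_i-\bu_k,\qquad \bh=2\bc-\bu_i-\bu_j-2\bu_k.
\]
The inequality to be proved is then $K_G(\bp)K_G(\bh-\bp)\leq K_G(\bq)K_G(\bh-\bq)$.

A \textbf{box} is a product $B\subset\ZZ^E$ of nonempty finite intervals. We call it \textbf{symmetric} if $B=s-B$ for some $s\in\ZZ^E$ with $\partial s=\bh$. Let $N_B(\br)$ be the number of $f\in B$ with $\partial f=\br$. If $B$ is symmetric, the reflection $f\mapsto s-f$ shows that $N_B(\br)=N_B(\bh-\br)$.

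\begin{lemma}\label{lem:path}
If $B$ is symmetric and $N_B(\bp)\geq1$, then $N_B(\bq)\geq1$.
\end{lemma}

\begin{proof}
Take $f\in B$ with $\partial f=\bp$, and let $g=s-f\in B$. Then $D=f-g$ satisfies $\partial D=2\bu_k-\bu_i-\bu_j$. Form a directed graph by keeping the edges with $D_e>0$, reversing those with $D_e<0$, and deleting the others. Let $U$ be the set of vertices from which $i$ can be reached. No edge enters $U$ from outside, so $\sum_{v\in U}(\partial D)_v\geq0$. Since $i\in U$, this forces $k\in U$.

Let $\gamma\in\{-1,0,1\}^E$ be the signed indicator vector of a simple directed path from $k$ to $i$. Each coordinate of $g+\gamma$ lies between the corresponding coordinates of $g$ and $f$, so $g+\gamma\in B$. Its netflow is $(\bc-2\bu_k)+\bu_k-\bu_i=\bq$.
\end{proof}

The induction in the next lemma follows \cite[Section 5]{CI20} and \cite[Section 3]{LMY26b}. There $\bq$ is the center $\bh/2$, whereas here the center is not a lattice point.

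\begin{lemma}\label{lem:box}
If $B$ is symmetric, then $N_B(\bp)\leq N_B(\bq)$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Let $B=s-B$. For $s'\in\ZZ^E$ with $\partial s'=\bh$, put $B_{s'}=B\cap(s'-B)$. This set is empty or is a symmetric box. It equals $B$ if $s'=s$, and it is a proper subset of $B$ otherwise.

Sort the pairs $(f,g)\in B\times B$ with $\partial f=\br$ and $\partial g=\bh-\br$ by their sum $s'$. There are $N_B(\br)^2$ pairs in all, and $N_{B_{s'}}(\br)$ of them have sum $s'$. Hence, for every $\br$,
\[
N_B(\br)^2-N_B(\br)=\sum_{s'\neq s:\ \partial s'=\bh}N_{B_{s'}}(\br).
\]
By induction, $N_B(\bp)^2-N_B(\bp)\leq N_B(\bq)^2-N_B(\bq)$. We may assume $N_B(\bp)\geq1$, and then $N_B(\bq)\geq1$ by Lemma \ref{lem:path}. The function $t^2-t$ is strictly increasing for $t\geq1$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rhombus}]
For every $\br$,
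\[
K_G(\br)K_G(\bh-\br)=\sum_{s:\ \partial s=\bh}\ \sum_{f:\ \partial f=\br}\ \prod_{e\in E}w_e(f_e)w_e(s_e-f_e).
\]
Fix $s$. The function $t\mapsto w_e(t)w_e(s_e-t)$ is log-concave and invariant under $t\mapsto s_e-t$. It is a nonnegative combination of the indicator functions of its positive superlevel sets, which are intervals with the same invariance. The product over $e$ is therefore a nonnegative combination of indicator functions of symmetric boxes. So the inner sum has the form $\sum_Bc_BN_B(\br)$, where the $c_B\geq0$ do not depend on $\br$. Now apply Lemma \ref{lem:box}.
\end{proof}

\begin{corollary}\label{cor:rhombi}
Every cut matrix satisfies, for all $s,t\in\ZZ$,
\begin{align}
M(s+1,t)\,M(s,t+1)&\leq M(s,t)\,M(s+1,t+1),\label{eq:R1}\\
M(s,t)\,M(s+2,t+1)&\leq M(s+1,t)\,M(s+1,t+1),\label{eq:R2}\\
M(s,t)\,M(s+1,t+2)&\leq M(s,t+1)\,M(s+1,t+1).\label{eq:R3}
\end{align}
\end{corollary}

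\begin{proof}
In the notation of \eqref{eq:M},
\[
\alpha-\beta=2\bu_{n+1}-\bu_u-\bu_v,\qquad
-2\alpha-\beta=2\bu_u-\bu_v-\bu_{n+1},\qquad
\alpha+2\beta=2\bu_v-\bu_u-\bu_{n+1}.
\]
The three inequalities are Theorem \ref{thm:rhombus} for $H$, with $\{i,j,k\}=\{u,v,n+1\}$ and $k=n+1$, $u$, $v$ respectively.
\end{proof}

\section{The independence estimate is a lower bound}\label{sec:main}

We now prove our main result. We first dominate a cut matrix by a matrix of rank one with the same diagonal (Lemma \ref{lem:rankone}). This reduces the effect of a cut to an inequality in one variable (Lemma \ref{lem:onedim}).

\begin{theorem}\label{thm:main}
For every $\bz\in\RR^E$ with $z_e\in\operatorname{conv}I_e$ for all $e$,
\[
K_G(\ba)\ \geq\ \frac{\prod_{v\in[n]}\cpc_{\bz}(P_v)}{\prod_{e\in E\setminus S_G}\cpc_{z_e}(W_e)}.
\]
\end{theorem}

The denominator is positive by Lemma \ref{lem:cap}. We record two consequences before turning to the proof.

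\begin{corollary}\label{cor:correlation}
Let $X=(X_e)_{e\in E}$ be independent integer random variables with finitely supported log-concave laws, and let $\mathcal A_v$ be the event $(\partial X)_v=a_v$. Suppose that $\EE[X_e\mid\mathcal A_v]=\EE X_e$ for all $v\in[n]$ and $e\in E_v$. Then
\[
\PP(\partial X=\ba)\ \geq\ \prod_{v\in[n]}\PP(\mathcal A_v).
\]
In particular, this inequality holds if each $X_e$ is symmetric about its mean and $\ba=\partial\,\EE X$.
\end{corollary}

\begin{proof}
We may assume that every $\PP(\mathcal A_v)$ is positive. Let $w_e$ be the law of $X_e$ and let $\bz=\EE X$. Lemma \ref{lem:cap}(2) gives $\cpc_{z_e}(W_e)=1$ and $\cpc_{\bz}(P_v)=\PP(\mathcal A_v)$. In the symmetric case, the map $X\mapsto2\bz-X$ preserves the law of $X$ and each event $\mathcal A_v$, so the hypothesis holds.
\end{proof}

\begin{example}\label{ex:classical}
Let $G$ have equal indegree and outdegree at each vertex, and let each $X_e$ be uniform on $\{0,1\}$. Reversing the edges with $X_e=1$ gives an Eulerian orientation exactly when $\partial X=\mathbf 0$. So Corollary \ref{cor:correlation} implies the bound of \cite{Sch83}.

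Next let $G$ have an edge from row $i$ to column $j$ of a positive square matrix $A$, and an isolated root. Take netflow $1$ at the rows and $-1$ at the columns, and let $W_{ij}=1+A_{ij}x$. For doubly stochastic $\bz$,
\[
\cpc_{\bz}(P_v)=\prod_{e\in E_v}(A_e/z_e)^{z_e},\qquad
\cpc_{z_e}(W_e)=(A_e/z_e)^{z_e}(1-z_e)^{z_e-1}.
\]
Theorem \ref{thm:main} then becomes \eqref{eq:gurvits}.
\end{example}

\begin{lemma}\label{lem:rankone}
Let $I\subset\ZZ$ be a finite interval, and let $M\colon I\times I\to\RR_{>0}$ satisfy \eqref{eq:R1}--\eqref{eq:R3} whenever all indices lie in $I$. Then there are log-concave $A,B\colon I\to\RR_{>0}$ such that $M(s,t)\leq A(s)B(t)$ for all $s,t\in I$, with equality when $s=t$.
\end{lemma}

\begin{proof}
At $t_0=\min I$ put $A(t_0)=M(t_0,t_0)$ and $B(t_0)=1$. Define the other values by
\[
\frac{A(t+1)}{A(t)}=\frac{M(t+1,t)}{M(t,t)},\qquad
\frac{B(t+1)}{B(t)}=\frac{M(t+1,t+1)}{M(t+1,t)}.
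\]
The first ratio is nonincreasing in $t$ by \eqref{eq:R2} with $s=t$. The second is nonincreasing by \eqref{eq:R3} with $s=t+1$. So $A$ and $B$ are log-concave.

Let $Q(s,t)=M(s,t)/(A(s)B(t))$. By construction $Q(s,s)=Q(s+1,s)=1$. By \eqref{eq:R1}, the ratio $Q(s+1,t)/Q(s,t)$ is nondecreasing in $t$. It equals $1$ at $t=s$, so it is at most $1$ for $t\leq s$ and at least $1$ for $t\geq s$. Thus $Q(\cdot,t)$ increases weakly up to $s=t$ and decreases weakly afterwards. Hence $Q\leq1$.
\end{proof}

\begin{example}
For the matrix of Example \ref{ex:K4} we get $A=(4,5,\frac{25}{7})$ and $B=(1,\frac75,\frac{28}{25})$, and indeed
\[
\begin{bmatrix}4&5&3\\5&7&5\\3&5&4\end{bmatrix}\leq
\begin{bmatrix}4&28/5&112/25\\5&7&28/5\\25/7&5&4\end{bmatrix}
\]
entry by entry.
\end{example}

The proof of the next lemma uses the familiar fact that a log-concave likelihood ratio between two laws with the same mean implies a comparison in the convex order \cite{Whi85}. We include the short argument.

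\begin{lemma}\label{lem:onedim}
Let $w,A,B$ be positive functions on a finite interval $I\subset\ZZ$, with $A$ and $B$ log-concave. For $z\in\operatorname{conv}I$,
\[
\cpc_z(wA)\,\cpc_z(wB)\ \leq\ \cpc_z(w)\,\cpc_z(wAB).
\]
\end{lemma}

\begin{proof}
If $z$ is an endpoint of $I$, equality holds by Lemma \ref{lem:cap}(1). Suppose that it is not. For a positive function $F$ on $I$, the function $\theta\mapsto\log\sum_tF(t)\exp(\theta(t-z))$ has positive second derivative and tends to infinity in both directions. It has a unique minimizer $\theta$, which depends smoothly on $F$. The probability distribution $\mu_F(t)\propto F(t)\exp(\theta t)$ has mean $z$. Differentiating the minimum value gives
\begin{equation}\label{eq:derivative}
\frac{d}{d\tau}\log\cpc_z(FA^\tau)=\sum_{t\in I}\mu_{FA^\tau}(t)\log A(t).
\end{equation}

Fix $\tau$, and put $\mu=\mu_{wA^\tau}$ and $\mu'=\mu_{wBA^\tau}$. The ratio $\mu'/\mu$ is log-concave, so $J=\{t:\mu'(t)\geq\mu(t)\}$ is a nonempty interval. Since $\log A$ is concave, there is an affine function $\ell$ with $\log A\geq\ell$ on $J$ and $\log A\leq\ell$ on $I\setminus J$. Indeed, take the chord over the endpoints of $J$, or a supporting line if $J$ is a point. The laws $\mu$ and $\mu'$ have the same mean, so
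\[
\sum_t(\mu'(t)-\mu(t))\log A(t)=\sum_t(\mu'(t)-\mu(t))(\log A(t)-\ell(t))\geq0.
\]
Thus \eqref{eq:derivative} is at least as large for $F=wB$ as for $F=w$. Integrating over $0\leq\tau\leq1$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:onecut}
If $e\notin S_G$ and $z_e\in\operatorname{conv}I_e$, then
\[
\cpc_{\bz}(\sigma_{G^e})\leq\cpc_{z_e}(W_e)\cpc_{\bz}(\sigma_G).
\]
\end{proposition}

\begin{proof}
Write $e=(u,v)$, $w=w_e$, $I=I_e$ and $z=z_e$. Fix $\bx\in\RR^{S_G}_{>0}$ and let $M$ be the cut matrix. We claim that
\begin{equation}\label{eq:matrix}
\cpc_{(z,z)}\Big(\sum_{s,t\in I}w(s)w(t)M(s,t)\,y^s(y')^t\Big)\leq\cpc_z(w)\sum_{t\in I}w(t)M(t,t).
\end{equation}

Suppose first that $M$ is positive on $I\times I$. By Corollary \ref{cor:rhombi} we may take $A$ and $B$ as in Lemma \ref{lem:rankone}. The left side of \eqref{eq:matrix} is at most $\cpc_z(wA)\cpc_z(wB)$. By Lemma \ref{lem:onedim}, this is at most $\cpc_z(w)\cpc_z(wAB)$. Finally,
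\[
\cpc_z(wAB)\leq\sum_tw(t)A(t)B(t)=\sum_tw(t)M(t,t).
\]

If $M$ vanishes on all of $I\times I$, the claim is trivial. In the remaining case, add to $H$ two edges $(u,n+1)$ and $(n+1,v)$, each with weight $\varepsilon^{|k|}$ on $|k|\leq|I|$, where $0<\varepsilon<1$. These weights are log-concave, and they change $M$ to
\[
M_\varepsilon(s,t)=\sum_{|k|,|l|\leq|I|}\varepsilon^{|k|+|l|}M(s+k,t+l).
\]
This matrix is positive on $I\times I$ and still satisfies Corollary \ref{cor:rhombi}, so \eqref{eq:matrix} holds for it. Since $M\leq M_\varepsilon$ and $M_\varepsilon\to M$ as $\varepsilon\to0$, the claim follows.

By Lemma \ref{lem:cut} and \eqref{eq:matrix}, we have $\cpc_{\bz}(\sigma_{G^e})\leq\cpc_z(w)\,\sigma_G(\bx)/\bx^{\bz}$. Take the infimum over $\bx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cut the edges of $E\setminus S_G$ one at a time. By Lemma \ref{lem:star} and Proposition \ref{prop:onecut},
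\[
\prod_{v\in[n]}\cpc_{\bz}(P_v)=\cpc_{\bz}(\sigma_{G^*})\leq\cpc_{\bz}(\sigma_G)\prod_{e\in E\setminus S_G}\cpc_{z_e}(W_e).
\]
Since $\cpc_{\bz}(\sigma_G)\leq\sigma_G(\mathbf 1)=K_G(\ba)$, the proof is complete.
\end{proof}

Stopping after any set of cuts gives a bound that is at least as strong. In Example \ref{ex:K4} with $\bz=\mathbf 0$, cutting no edges, one edge, and all three edges gives $15\geq41/3\geq343/27$.

\section{The Kostant partition function and contingency tables}\label{sec:kostant}

In this section $G$ is acyclic, any vertex may serve as the root, and $K_G(\ba)$ is the number of nonnegative integer flows with netflow $\ba$. Accordingly $w_e$ is the indicator function of $\ZZ_{\geq0}$, and $P_v$ is a power series that may take the value $+\infty$. Let
\[
g(z)=(1+z)\log(1+z)-z\log z.
\]
Then $\inf_{0<x<1}x^{-z}/(1-x)=\exp g(z)$. We write $\mathrm H$ for Shannon entropy and use two standard bounds \cite{CT06}. A nonnegative integer random variable with mean $z$ has entropy at most $g(z)$, with equality for the geometric law. Any integer random variable $Y$ satisfies
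\begin{equation}\label{eq:massey}
\mathrm H(Y)\leq\tfrac12\log\big(2\pi\mathrm e\,(\Var Y+\tfrac1{12})\big).
\end{equation}
The first bound, applied to a uniformly random flow, gives the known upper bound $K_G(\ba)\leq\max_{\bz}\exp\sum_eg(z_e)$, where $\bz$ ranges over the flow polytope.

\begin{theorem}\label{thm:kostant}
Let $\bz\in\RR_{>0}^E$ satisfy $\partial\bz=\ba$. Put
\[
\kappa_v=\cpc_{\bz}(P_v)\exp\Big(-\sum_{e\in E_v}g(z_e)\Big),\qquad \nu_v=\sum_{e\in E_v}z_e(1+z_e).
\]
Then
\begin{equation}\label{eq:kostant}
K_G(\ba)\ \geq\ \exp\Big(\sum_{e\in E}g(z_e)\Big)\prod_{v\in[n]}\kappa_v,
\qquad\text{and}\qquad
\kappa_v\geq\frac1{17\sqrt{1+\nu_v}}.
\end{equation}
If $v$ is a source or a sink and $r=|a_v|$, then also $\kappa_v\geq r^r/(1+r)^{1+r}$.
\end{theorem}

Edges on which $\bz$ vanishes can simply be deleted. For contingency tables, the last assertion recovers the bound of \cite{BLP23} for tables with unrestricted entries. In general $\sqrt{1+\nu_v}\leq1+\sum_{e\in E_v}z_e$, and the left side is much smaller when the flow at $v$ is spread over many edges. The number $\nu_v$ is the variance of the netflow at $v$ in the maximum entropy model of Barvinok and Hartigan \cite{BH10}.

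We need one estimate on geometric laws.

\begin{lemma}\label{lem:geometric}
Let $d$ be the relative entropy of the geometric law with mean $z>0$ with respect to the one with mean $y>0$. Then
\[
y(1+y)\leq16\,\mathrm e^{2d}z(1+z)+2(\mathrm e^{2d}-1).
\]
\end{lemma}

\begin{proof}
Write $z=\sinh^2\xi$ and $y=\sinh^2\eta$ with $\xi,\eta>0$, and let $\delta=|\xi-\eta|$. The two laws $p,p'$ have ratios $\tanh^2\xi$ and $\tanh^2\eta$, so $\sum_k\sqrt{p_kp'_k}=1/\cosh\delta$. Jensen's inequality gives $d\geq-2\log\sum_k\sqrt{p_kp'_k}$, that is, $\cosh^2\delta\leq\mathrm e^d$. Hence $\cosh2\delta\leq2\mathrm e^d$ and $\sinh^22\delta\leq4(\mathrm e^{2d}-1)$. By the addition formula,
\[
\sinh^22\eta\leq2\sinh^22\xi\cosh^22\delta+2(1+\sinh^22\xi)\sinh^22\delta
\leq16\,\mathrm e^{2d}\sinh^22\xi+8(\mathrm e^{2d}-1).
\]
Now use $\sinh^22\xi=4z(1+z)$ and $\sinh^22\eta=4y(1+y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kostant}]
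An isolated vertex has $\kappa_v=1$, so we consider only $v$ with $E_v\neq\emptyset$. Restrict all flow values to $[0,L]$, and let $P_v^L$ be the resulting polynomials. For large $L$, Theorem \ref{thm:main} gives
\[
K_G(\ba)\geq\prod_{v\in[n]}\cpc_{\bz}(P_v^L)\prod_{e\notin S_G}\exp(-g(z_e)).
\]
The first inequality of \eqref{eq:kostant} follows once we know that $\cpc_{\bz}(P_v^L)\to\cpc_{\bz}(P_v)$.

The polyhedron $\{f\in\RR_{\geq0}^{E_v}:(\partial f)_v=a_v\}$ is the convex hull of its integer points, and it contains $\bz|_{E_v}$ in its relative interior. So for large $L$ the Newton polytope of $P_v^L$ has the same affine span and also contains $\bz|_{E_v}$ in its relative interior. Regard $P_v^L(\bx)/\bx^{\bz}$ as a function of $\log\bx$, modulo the line normal to this span. It is continuous, it has compact sublevel sets, and it increases with $L$. If all its minima are at most $c$, the nested sublevel sets at height $c$ have a common point, where $P_v(\bx)/\bx^{\bz}\leq c$. This proves the convergence.

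It remains to bound $\kappa_v$. Let $P_v(\bx)<\infty$. Multiply the variables of the outgoing edges by $\theta>0$, and those of the incoming edges by $\theta^{-1}$. This does not change $P_v(\bx)/\bx^{\bz}$. Convergence forces $x_ex_{e'}<1$ whenever $e$ is outgoing and $e'$ is incoming. So the $\theta$ for which all variables become less than $1$ form a nonempty open interval.

For such $\theta$, denote the new variables again by $x_e$. Let $X_e$ be independent with $\PP(X_e=k)=(1-x_e)x_e^k$, and let $Y=(\partial X)_v$. As $\theta$ runs through the interval, $\EE Y$ runs through $\RR$ if $v$ has edges of both kinds. Otherwise it runs through the open half-line containing $a_v$. Choose $\theta$ with $\EE Y=a_v$. Then
\[
\frac{P_v(\bx)}{\bx^{\bz}}\exp\Big(-\sum_{e\in E_v}g(z_e)\Big)=\PP(Y=a_v)\,\mathrm e^{D},\qquad D=\sum_{e\in E_v}d_e,
\]
where $d_e=-\log(1-x_e)-z_e\log x_e-g(z_e)\geq0$ is the relative entropy of the geometric law with mean $z_e$ with respect to the law of $X_e$.

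The law of $Y$ is log-concave and has the integer mean $a_v$. Jensen's inequality, applied to the piecewise linear interpolation of its logarithm, gives $\PP(Y=a_v)\geq\exp(-\mathrm H(Y))$. If $v$ is a source or a sink, then $\mathrm H(Y)\leq g(r)$, which proves the last assertion. In general, Lemma \ref{lem:geometric} and the inequality $\sum_e(\mathrm e^{2d_e}-1)\leq\mathrm e^{2D}-1$ give
\[
\Var Y+\tfrac1{12}\leq16\,\mathrm e^{2D}(1+\nu_v).
\]
By \eqref{eq:massey}, we get $\PP(Y=a_v)\,\mathrm e^D\geq(32\pi\mathrm e\,(1+\nu_v))^{-1/2}$. Since $32\pi\mathrm e<17^2$, we are done.
\end{proof}

When the margins of a table are uniform, the numbers $\kappa_v$ can be computed exactly. Let $T(m,s;n,t)$ be the number of $m\times n$ nonnegative integer matrices with all row sums $s$ and all column sums $t$, where $ms=nt=N\geq1$. \textbf{Good's estimate} \cite{Goo76} is
\[
\mathrm I(m,s;n,t)=\binom{s+n-1}{s}^m\binom{t+m-1}{t}^n\Big/\binom{N+mn-1}{N}.
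\]

\begin{corollary}\label{cor:good}
For all such $m,s,n,t$,
\[
T(m,s;n,t)\ \geq\ \frac{\mathrm I(m,s;n,t)}{\sqrt{\min(m,n)}}.
\]
\end{corollary}

\begin{proof}
Assume $m\leq n$. Apply Theorem \ref{thm:kostant} to the complete bipartite graph, with a row as the root and all $z_e$ equal to $\lambda=N/(mn)$. Put
\[
p(k,j)=\binom{j+k-1}{j}\exp(-k\,g(j/k))=\frac{k}{j+k}\binom{j+k}{j}\frac{j^jk^k}{(j+k)^{j+k}}.
\]
By Lemma \ref{lem:cap}(2), $\kappa_v$ equals $p(n,s)$ at a row and $p(m,t)$ at a column. Therefore
\[
T(m,s;n,t)\geq\exp(mn\,g(\lambda))\,p(n,s)^{m-1}p(m,t)^n=\mathrm I(m,s;n,t)\,\frac{p(mn,ms)}{p(n,s)}.
\]
Binet's formula states that
\[
\log x!=(x+\tfrac12)\log x-x+\tfrac12\log2\pi+\int_0^\infty b(u)\mathrm e^{-xu}\,du,
\qquad b(u)=\frac1u\Big(\frac12-\frac1u+\frac1{\mathrm e^u-1}\Big)>0.
\]
It gives
\begin{equation}\label{eq:binet}
p(k,j)=\sqrt{\frac{k}{2\pi j(j+k)}}\,\exp\Big(-\int_0^\infty b(u)\big[1-(1-\mathrm e^{-ju})(1-\mathrm e^{-ku})\big]\,du\Big).
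\end{equation}
Replacing $(k,j)$ by $(mk,mj)$ divides the square root by $\sqrt m$ and does not increase the integral. Hence $p(mn,ms)/p(n,s)\geq m^{-1/2}$.
\end{proof}

\begin{remark}
Let $m=n$ and $s=t=\lambda n$ with $\lambda$ fixed. Canfield and McKay \cite{CM10} showed that $T/\mathrm I\to\sqrt{\mathrm e}$ as $n\to\infty$. So the first inequality of \eqref{eq:kostant} is accurate here to a factor $O(\sqrt n)$, and it cannot be improved by any constant factor per vertex. By \eqref{eq:binet}, each of its $2n-1$ factors $\kappa_v$ has order $n^{-1/2}$. The corresponding factors $s^s/(1+s)^{1+s}$ in \cite{BLP23} have order $n^{-1}$.
\end{remark}

\section{On independence estimates in general}\label{sec:general}

Theorem \ref{thm:main} answers Question \ref{q:main} for log-concave weights, and some such hypothesis is necessary. Let $G$ be a cubic graph with a bridge, and let the $X_e$ be uniform on $\{-2,-1,1,2\}$. Each event $(\partial X)_v=0$ has positive probability. They cannot all occur, because a circulation vanishes on the bridge. So Corollary \ref{cor:correlation} fails for these symmetric laws.

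The Lorentzian inequality \eqref{eq:two} would not have been enough for our proof. Take $w=(1,1)$, $z=\frac12$ and
\[
M=\begin{bmatrix}1&\sqrt2\\ \sqrt2&1\end{bmatrix},
\]
which satisfies \eqref{eq:R1} up to the factor $2$. The left side of \eqref{eq:matrix} is $2+2\sqrt2$, while the right side is $4$.

\medskip

Capacity at $\bz$ only asks the two ends of an edge to agree on the \textit{mean} of the flow. The Bethe variational formula asks them to agree on its whole distribution. The two requirements coincide when each $I_e$ has two elements, as they do for permanents. For longer intervals we have not proved the variational inequality, and we leave it as a question.

\begin{question}
{\it For each vertex $v$, let $\mu_v$ be a probability distribution on the support of $P_v$. Suppose that the two ends of each edge $e$ induce the same law $q_e$ on $I_e$. Is it true that}
\[
\log K_G(\ba)\ \geq\ \sum_{v\in[n+1]}\mathrm H(\mu_v)-\sum_{e\in E}\mathrm H(q_e)+\sum_{e\in E}\sum_{t\in I_e}q_e(t)\log w_e(t)\,?
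\]
\end{question}

\end{document}
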